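\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\stww}{\operatorname{stww}}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{A short proof of the bounds on the twin-width of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendrey, Norin, Steiner and Turcotte proved that a sparse random graph with $n$ vertices and maximum average degree $d$ typically has twin-width $n^{\frac{d-2}{2d-2}+o(1)}$. We give a short proof of their theorem, with the same error terms. For random regular graphs, the argument determines the twin-width up to a polylogarithmic factor.
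\end{abstract}
\maketitle

\section{Introduction}

Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW} defined the twin-width $\tww(G)$ of a graph $G$, and showed that first-order model checking is tractable on graphs given with a certificate of bounded twin-width. (The definition is recalled at the end of this section.) Many structured classes have bounded twin-width, but cubic graphs do not~\cite{BGKTW}.

Ahn, Hendrey, Kim and Oum~\cite{AHKO} proved that graphs with $m$ edges have twin-width $O(\sqrt m)$. Together with Chakraborti~\cite{ACHKO}, they showed that this is the typical order for $G(n,p)$ when $726\log n/n\le p\le 1/2$. Sparser random graphs behave differently. Hendrey, Norin, Steiner and Turcotte~\cite{HNST} found that the correct exponent of $n$ is then
\[
\alpha(d):=\frac{d-2}{2d-2},
\]
where $d$ is the \emph{maximum average degree} $\mad(G)$, the largest average degree of a non-null subgraph of $G$. The purpose of this paper is to give a short proof of their results.

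We begin with regular graphs, for which our proof gives a sharper bound. For fixed $d$, the factor $e^{O(\sqrt{\log n}\log\log n)}$ stated in~\cite{HNST} becomes $O(\log^4 n)$.

\begin{thm}\label{t:regular}
For every integer $d\ge3$, every $n$-vertex graph $G$ with maximum degree at most $d$ satisfies
\[
\tww(G)=O\big((d+\log n)^4\,n^{\alpha(d)}\big).
\]
For fixed $d$, almost all $d$-regular graphs attain this bound up to a polylogarithmic factor.
\end{thm}

The main theorem of~\cite{HNST} (Theorem 1.3 there\footnote{Statement numbers refer to the arXiv version of December 2023.}) is the following. It is stated in~\cite{HNST} with $A=\frac15,\frac1{11},\frac1{12}$ in the three models, respectively.

\begin{thm}\label{t:main}
Fix $\eps,A>0$, and let $G$ be one of the following random graphs on $n$ vertices:
\begin{itemize}
\item a uniformly random $d$-regular graph, where $3\le d\le A\log n$;
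\item a uniformly random graph $G(n,m)$ with $m$ edges, where $(1+\eps)n\le m\le An\log n$;
\item $G(n,p)$, where $1+\eps\le np\le A\log n$.
\end{itemize}
Put $d=\mad(G)$. With high probability,
\[
n^{\alpha(d)}\cdot\Omega\Big(\frac{d}{\sqrt{\log n}}\Big)\le\tww(G)\le n^{\alpha(d)}\cdot e^{O(d^{-1}\sqrt{\log n}\,\log\log n+\log d)},
\]
where the implied constants depend only on $\eps$ and $A$.
\end{thm}

For fixed $\gamma>1$, the value $\mad(G(n,\gamma/n))$ converges in probability to a constant $\rho$~\cite{AS}. So, as noted in~\cite{HNST}, the twin-width of $G(n,\gamma/n)$ is $n^{\alpha(\rho)+o(1)}$ with high probability.

Let us describe the proof and its relation to earlier work. From~\cite{HNST} we keep the overall plan. The upper bound comes from random vertex labels built on a cover of $G$ by pseudoforests, and the lower bound from a balanced partition followed by counting. Everything we take from that paper is proved here. Two changes make the argument shorter.

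In the upper bound, a label is a binary string, and each bit is constant on the components of a subgraph with small components. We need only that no label is used too often and that few differences of labels occur along edges. This removes the auxiliary graphs of sequences in~\cite{HNST}, the homomorphisms into them, and the induction on their products. It also removes the Hajnal--Szemer\'edi theorem, the Chernoff bound, the choice of an alphabet, and the separate treatment of large $d$.

In the lower bound, we make one first moment calculation over subgraphs of all sizes. There is then no need to show that the densest subgraph is large, to bound its density in terms of its order, or to pass between random models. In particular, we directly cover the range $1+\eps\le np\le2$, where $G(n,p)$ has too few edges to be reduced to the second model.

Labellings of this kind have a history in the study of universal graphs, including the product construction of Alon and Capalbo~\cite{AC}. Alon, Dodson, Jackson, McCarty, Nenadov and Southern~\cite{ADJ} use both pseudoforest covers and coordinates that are constant on small components. Labellings with few sums along edges are studied by Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ}. Cutting trees periodically by depth is Baker's layering technique~\cite{Baker}; see also~\cite{DS}.

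\subsection*{Preliminaries, basic definitions and notation}
Logarithms are natural, $[n]=\{1,\dots,n\}$, and throughout
\[
\ell:=\log n.
\]
We write $e(G)$, $\Delta(G)$ and $d(G)$ for the number of edges, the maximum degree and the average degree of $G$. Random graphs have vertex set $[n]$.

A \emph{contraction sequence} for $G$ is a sequence of partitions of $V(G)$ that starts with singletons, merges two parts at each step, and ends with a single part. Two distinct parts of a partition are \emph{adjacent} if some edge joins them. The \emph{sparse twin-width} $\stww(G)$ is the least $w$ for which there is a contraction sequence in which every part is always adjacent to at most $w$ parts. The \emph{twin-width} $\tww(G)$ is defined in the same way, except that pairs of parts that are completely joined to each other are not counted. A part is completely joined to at most $\Delta(G)$ others, so
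\begin{equation}\label{e:compare}
\tww(G)\le\stww(G)\le\tww(G)+\Delta(G).
\end{equation}
Restricting a contraction sequence shows that $\stww(H)\le\stww(G)$ for every subgraph $H$ of $G$.

We use two classical results on random graphs.
\begin{itemize}
\item[(R1)] For fixed $\gamma>1$, the average degree of the largest component of $G(n,\gamma/n)$ converges in probability to a constant greater than $2$ (\cite{ER}; see~\cite[Chapter 2]{FK}).
\item[(R2)] If $1\le d=o(\sqrt n)$ and $dn$ is even, then there are $(dn-1)!!\,(d!)^{-n}e^{O(d^2)}$ $d$-regular graphs on $[n]$~\cite{MW}.
\end{itemize}

There are constants $\delta>0$ and $C\ge6$, depending only on $\eps$ and $A$, such that in each model of Theorem~\ref{t:main}, with high probability,
\begin{equation}\label{e:typical}
2+\delta\le\mad(G)\le\Delta(G)\le C\ell .
\end{equation}
The first inequality is immediate in the first two models, and follows from (R1) and monotonicity in the third. The last is immediate for regular graphs. For $G(n,m)$, put $p:=m/\binom n2$. Then in both $G(n,m)$ and $G(n,p)$,
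\begin{equation}\label{e:spread}
\P[H\subseteq G]\le p^{e(H)}\qquad\text{for every graph $H$ with $V(H)\subseteq[n]$}.
\end{equation}
As $np\le3A\ell$, we get $\P[\Delta(G)\ge k]\le n(3eA\ell/k)^k=o(1)$ for $k=\lceil C\ell\rceil$ and $C$ large.

Sections~\ref{s:upper} and~\ref{s:lower} are devoted to the following two statements.

\begin{thm}[Upper bounds]\label{t:upper}
Let $G$ be a graph with $n\ge3$ vertices.
\begin{itemize}
\item[(i)] If $\Delta(G)\le d$ for an integer $d\ge3$, then $\stww(G)=O\big((d+\ell)^4n^{\alpha(d)}\big)$.
\item[(ii)] If $d=\mad(G)\ge2$ and $\Delta(G)\le\ell^2$, then $\stww(G)\le n^{\alpha(d)}e^{O(d^{-1}\sqrt\ell\log\ell+\log d)}$.
\end{itemize}
The implied constants are absolute.
\end{thm}

\begin{thm}[Lower bounds]\label{t:lower}
There is $c=c(\eps,A)>0$ such that, for $G$ and $d$ as in Theorem~\ref{t:main}, with high probability $\stww(G)\ge c\,n^{\alpha(d)}d/\sqrt\ell$.
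\end{thm}

By \eqref{e:typical}, with high probability Theorem~\ref{t:upper}(ii) applies to $G$, and the bound in Theorem~\ref{t:lower} exceeds $2\Delta(G)$. Thus \eqref{e:compare} gives Theorem~\ref{t:main}. Theorem~\ref{t:regular} follows from Theorem~\ref{t:upper}(i) and the lower bound in Theorem~\ref{t:main}.

\section{Upper bounds}\label{s:upper}

We first explain where the exponent comes from for a cubic graph, ignoring logarithmic factors. We find $L$ subgraphs with small components such that each edge lies in about $2L/3$ of them. Giving each component a random bit labels every vertex by a string of length $L$. Each label is used about $n/2^L$ times. Adjacent vertices agree in about $2L/3$ positions, and there are few possibilities for this set of positions, so about $2^{L/3}$ differences occur along edges. The next lemma then gives width $\max\{n/2^L,2^{L/3}\}$, which is $n^{1/4}$ when $2^L=n^{3/4}$.

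\begin{lem}\label{l:labels}
Let $\phi:V(G)\to\F_2^L$ take each value at most $f$ times, and let $D=\{\phi(u)-\phi(v):uv\in E(G)\}$. Then $\stww(G)\le\max\{f\Delta(G),\,2|D|\}$.
\end{lem}

\begin{proof}
Let $\mathcal Q_t$ be the partition of $V(G)$ according to the first $t$ bits of $\phi$. First merge vertices with equal labels until $\mathcal Q_L$ is reached. During this phase every part has at most $f$ vertices, and so is adjacent to at most $f\Delta(G)$ parts.

Now pass from $\mathcal Q_t$ to $\mathcal Q_{t-1}$, one merge at a time, for $t=L,\dots,1$. The prefixes defining two adjacent parts of $\mathcal Q_t$ differ by a prefix of an element of $D$, so each part of $\mathcal Q_t$ is adjacent to at most $|D|$ others. On the way to $\mathcal Q_{t-1}$, every part is a union of at most two parts of $\mathcal Q_t$, and so is adjacent to at most $2|D|$ parts.
\end{proof}

Lemma~\ref{l:labels} is a quantitative case of the fact that Cayley graphs of abelian groups have bounded twin-width~\cite{BGTT}.

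A \emph{pseudoforest} is a graph in which each component has at most one cycle. The following covering lemma appears as~\cite[Lemma 3.1]{ADJ} and~\cite[Lemma 2.1]{HNST}. Our proof combines the use of Hall's theorem in~\cite{HNST} with K\H onig's edge-colouring theorem.

\begin{lem}\label{l:cover}
Let $a\ge b\ge1$ be integers with $\mad(G)\le2a/b$. Then $G$ has spanning pseudoforests $G_1,\dots,G_a$ such that every edge lies in exactly $b$ of them.
\end{lem}

\begin{proof}
Give each edge $b$ tokens. The edges within a vertex set $U$ have at most $a|U|$ tokens in total. By Hall's theorem, we can assign each token to an end of its edge so that no vertex receives more than $a$ tokens. The tokens now form the edges of a bipartite multigraph between $E(G)$ and $V(G)$, of maximum degree at most $a$. By K\H onig's theorem, it has a proper edge-colouring with colours $1,\dots,a$.

Let $G_i$ consist of the edges that have a token of colour $i$. Every edge lies in exactly $b$ of these graphs. The tokens of colour $i$ assign distinct ends to the edges of $G_i$, so no component of $G_i$ has more edges than vertices.
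\end{proof}

We now construct the labels.

\begin{lem}\label{l:general}
Let $G$ be an $n$-vertex graph, let $\Delta\ge\max\{\Delta(G),2\}$, and let $a\ge b$ and $L$ be positive integers with $\mad(G)\le2a/b$. Then
\begin{equation}\label{e:general}
\stww(G)\le 2\Delta\,n2^{-L}+4L^2\Delta^{L/a+2}+2(2L+4a)^b\,2^{(1-b/a)L}.
\end{equation}
\end{lem}

\begin{proof}
Take $G_1,\dots,G_a$ from Lemma~\ref{l:cover}. Split the set $[L]$ of coordinates into \emph{rows} $R_1,\dots,R_a$, each of size $\lfloor L/a\rfloor$ or $\lceil L/a\rceil$. Rows may be empty.

Suppose that $r=|R_i|\ge1$. Choose a rooted spanning tree in each component of $G_i$, and colour the tree edges with the elements of $R_i$, cyclically according to their distance from the root. For $j\in R_i$, let $H_j$ be $G_i$ with the edges of colour $j$ deleted. The deletion cuts each tree into pieces with at most $r$ levels, and hence at most $\Delta^r$ vertices. Each component of $G_i$ has at most one non-tree edge. So every component of $H_j$ has at most $2\Delta^{L/a+1}$ vertices.

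For every $j\in[L]$ and every component of $H_j$, choose a uniformly random bit, all independently. Let the $j$th coordinate of $\phi(v)\in\F_2^L$ be the bit of the component of $H_j$ that contains $v$.

\emph{There are few differences.} An edge $uv$ of $G_i$ lies in all but at most one of the graphs $H_j$ with $j\in R_i$. Hence there are $b$ rows in each of which $\phi(u)-\phi(v)$ has at most one non-zero entry. Choosing these rows, then their entries, and then the remaining entries, we see that the set $D$ in Lemma~\ref{l:labels} always satisfies
\[
|D|\le a^b\,(L/a+2)^b\,2^{L-b(L/a-1)}=(2L+4a)^b\,2^{(1-b/a)L}.
\]

\emph{No label is used too often.} Put $N=2L\Delta^{L/a+1}$, and let $X_z=|\phi^{-1}(z)|$ for $z\in\F_2^L$. Thus $X_z^k$ counts the $k$-tuples of vertices that are all labelled $z$. Given vertices $v_1,\dots,v_k$, at most $kN$ vertices share a component of some $H_j$ with one of them. For every other vertex $v$, the label $\phi(v)$ is uniform and independent of $(\phi(v_1),\dots,\phi(v_k))$. Therefore
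\[
\E X_z^{k+1}\le(kN+n2^{-L})\,\E X_z^k\qquad(k\ge0).
\]
It follows that $\E\sum_zX_z^L\le2^L(LN+n2^{-L})^L$. So for some choice of the bits, every label is used at most $2(LN+n2^{-L})$ times. Lemma~\ref{l:labels} now gives \eqref{e:general}.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Write $\alpha=\alpha(d)$ and take $L=\lceil(1-\alpha)\log_2n\rceil=O(\ell)$. Since $(1-\alpha)(1-2/d)=\alpha$, we have
\begin{equation}\label{e:L}
n2^{-L}\le n^\alpha\qquad\text{and}\qquad 2^{(1-2/d)L}\le2n^\alpha.
\end{equation}

(i) Take $\Delta=d$, $a=2d$ and $b=4$. As $d\le4^{d-2}$, we have $\Delta^{L/a}\le2^{(1-2/d)L}$. By \eqref{e:general} and \eqref{e:L},
\[
\stww(G)\le\big(2d+8L^2d^2+4(2L+8d)^4\big)n^\alpha.
\]

(ii) Take $\Delta=\ell^2$, $b=\lceil\sqrt\ell/d\rceil$ and $a=\lceil db/2\rceil\ge b$. Then $\sqrt\ell/2\le a=O(\ell^2)$, and
\[
\Big(\frac2d-\frac ba\Big)L\le\frac{4L}{d(db+2)}=O\Big(\frac{\sqrt\ell}d\Big)=O(b).
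\]
By \eqref{e:L}, the first and third terms of \eqref{e:general} are therefore at most $n^\alpha e^{O(b\log\ell)}$. The second term is $e^{O(\sqrt\ell\log\ell)}$. This is $e^{O(b\log\ell)}$ if $d\le3$, and it is $O(n^{1/4})=O(n^\alpha)$ if $d>3$. Hence $\stww(G)\le n^\alpha e^{O(b\log\ell)}$.

Finally, if $d\le\sqrt\ell$ then $b\log\ell\le2d^{-1}\sqrt\ell\log\ell$, and otherwise $b\log\ell=\log\ell\le2\log d$.
\end{proof}

\section{Lower bounds}\label{s:lower}

We show that there are too few graphs of small sparse twin-width for any of them to be the densest subgraph of $G$. They are encoded using the following form of~\cite[Lemma 3.1]{HNST}, whose proof follows the same idea.

\begin{lem}\label{l:blocks}
Let $H$ have $x$ vertices and $\stww(H)\le w$. Let $s>1$ be real, and put $K=\lfloor x/s\rfloor+1$. Then $V(H)$ can be split into possibly empty blocks $B_1,\dots,B_K$, each of size less than $2s$, such that each $B_i$ has neighbours in at most $w$ later blocks.
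\end{lem}

\begin{proof}
Follow an optimal contraction sequence. Whenever a part contains at least $s$ vertices not yet placed in a block, make these vertices the next block. This happens at most $K-1$ times. Put the vertices left at the end into $B_K$. Before each merge, every part has fewer than $s$ unplaced vertices, so every block has size less than $2s$.

Just after $B_i$ is formed, its own part has no unplaced vertices, so its unplaced neighbours lie in at most $w$ parts. The unplaced vertices of any one part all end up in the same block, which proves the last assertion.
\end{proof}

The next lemma does not refer to any random model.

\begin{lem}\label{l:count}
For all $\delta>0$ and $C\ge1$ there is $c>0$ with the following property. Let $\mathcal H$ be the family of graphs $H$ with $V(H)\subseteq[n]$ whose average degree $d=d(H)$ satisfies
\[
2+\delta\le d\le C\ell\qquad\text{and}\qquad\stww(H)\le c\,n^{\alpha(d)}d/\sqrt\ell .
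\]
Then $\sum_{H\in\mathcal H}\big(Cd(H)/n\big)^{e(H)}\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $c=1/(16Ce^{2C+9})$. Consider the members of $\mathcal H$ with $x$ vertices and $k$ edges, so that $d=2k/x$. Put
\[
\alpha=\alpha(d),\qquad w=c\,n^\alpha\frac d{\sqrt\ell},\qquad s=n^\alpha\frac{\sqrt\ell}d,\qquad\sigma=\min\{s,x\}.
\]
For large $n$ we have $w,s>1$, uniformly in $d$. Note that
\begin{equation}\label{e:ws}
ws/n=c\,n^{-1/(d-1)}\qquad\text{and}\qquad w/s=cd^2/\ell .
\end{equation}
Lemma~\ref{l:blocks} gives $K\le2x/\sigma$ blocks, each of size at most $2\sigma$. We specify $H$ in three steps, using the bound $\binom Mt\le(eM/t)^t$.

\emph{The blocks.} The vertex set and its division into blocks can be chosen in at most $\binom nxK^x\le(2en/\sigma)^x$ ways.

\emph{The lists.} For each $i<K$, we list at most $w$ later blocks that contain all later neighbours of $B_i$. For $0<y\le1$, a set of size $M$ has at most $y^{-w}(1+y)^M\le y^{-w}e^{yM}$ subsets of size at most $w$. Taking $y=ws/n$ and $M=K-1\le n/s$ gives at most $(en/(ws))^w$ choices for each list. There are at most $x/s$ lists. By \eqref{e:ws}, the logarithm of the total number of choices is at most
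\[
\frac{cd^2x}\ell\Big(\log\frac ec+\frac\ell{d-1}\Big)=2k\Big(\frac d\ell\,c\log\frac ec+\frac{cd}{d-1}\Big)\le(2C+4)k,
\]
since $c\log(e/c)\le1$.

\emph{The edges.} Every edge joins a vertex of some $B_i$ to a vertex of $B_i$ or of a block on its list. There are at most $x(w+1)\cdot2\sigma\le4xw\sigma$ such pairs, and hence at most $(4exw\sigma/k)^k=(8ew\sigma/d)^k$ choices for the edge set.

Each graph counted has weight $(Cd/n)^k$, so together they contribute at most
\begin{equation}\label{e:term}
e^{(2C+4)k}\Big(\frac{2en}\sigma\Big)^x\Big(\frac{8eCw\sigma}n\Big)^k
\end{equation}
to the sum. As $k\ge x$, this expression does not decrease when $\sigma$ is replaced by $s$. The powers of $n$ then cancel: by \eqref{e:ws} and the identity $k/(d-1)=(1-\alpha)x$,
\[
(n/s)^x(ws/n)^k=(d/\sqrt\ell)^x\,c^k.
\]
Also $(2ed)^x\le e^{2dx}=e^{4k}$. Thus \eqref{e:term} is at most $\ell^{-x/2}(8Ce^{2C+9}c)^k=\ell^{-x/2}2^{-k}$. Summing over all $x,k\ge1$ gives $1/(\sqrt\ell-1)$, which tends to zero.
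\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take $\delta$ and $C\ge6$ from \eqref{e:typical}, and $c$ and $\mathcal H$ from Lemma~\ref{l:count}. Call a fixed graph $H$ with $V(H)\subseteq[n]$ \emph{rare} if
\[
\P[H\subseteq G]\le\big(Cd(H)/n\big)^{e(H)}.
\]
By Lemma~\ref{l:count} and the union bound, with high probability $G$ contains no rare member of $\mathcal H$.

We claim that with high probability $G$ has a rare subgraph $H^*$ with $d(H^*)=\mad(G)$. In $G(n,m)$ and $G(n,p)$, with high probability $\mad(G)\ge d(G)\ge np/2$. Every graph of average degree at least $np/2$ is rare by \eqref{e:spread}, so any densest subgraph will do. In the regular model take $H^*=G$. Since $(dn-1)!!\ge(dn/2)!\ge(dn/(2e))^{dn/2}$ and $d!\le d^d$, (R2) shows that for large $n$ there are at least $(n/(6d))^{dn/2}$ $d$-regular graphs on $[n]$. So each of them is rare, and the claim follows.

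Thus with high probability $H^*\notin\mathcal H$, while $d=d(H^*)$ lies in $[2+\delta,C\ell]$ by \eqref{e:typical}. Hence
\[
\stww(G)\ge\stww(H^*)>c\,n^{\alpha(d)}d/\sqrt\ell.\qedhere
\]
\end{proof}

\section{Concluding remarks}

For random $d$-regular graphs with $3\le d=O(\log n)$, Theorems~\ref{t:regular} and~\ref{t:main} leave only a polylogarithmic gap. The larger gap in the other two models comes from approximating $\mad(G)/2$ by $a/b$. A good approximation may need $b$ to be large, and Lemma~\ref{l:general} then pays the factor $(2L+4a)^b$. We do not know whether the twin-width of $G=G(n,\gamma/n)$, for fixed $\gamma>1$, is with high probability within a polylogarithmic factor of $n^{\alpha(\mad(G))}$.

\end{document}
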